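\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of the PAPAPA limit theorem]{A short proof of the limit theorem for iterated random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guillotin-Plantard, P\`ene and Watbled on the joint scaling limit of a random walk, a random walk in random scenery, and its iterate in a second scenery (PAPAPA). Two-time local limit theorems are replaced by a single bound on a one-time characteristic function, which we obtain by reversing blocks of steps of the walk. The proof covers the general form of the theorem, with a stable second scenery, and needs only two moments for the steps.
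\end{abstract}

\maketitle
\tableofcontents

\section{Model and main result}\label{sec:model}

Take three independent sequences $(\eta_k)_{k\ge1}$, $(\xi^{(1)}_z)_{z\in\Z}$ and $(\xi^{(2)}_x)_{x\in\Z}$ of independent uniform signs, and put
\begin{equation}\label{model}
Z_n:=\sum_{k=1}^n\eta_k,\qquad X_n:=\sum_{k=0}^{n-1}\xi^{(1)}_{Z_k},\qquad Y_n:=\sum_{k=0}^{n-1}\xi^{(2)}_{X_k}\,.
\end{equation}
The triple $(X_n,Y_n,Z_n)$ describes a particle in $\Z^3$. Its height performs a simple random walk, the direction of its motion along the first axis is fixed by its height, and the direction along the second axis is fixed by its first coordinate. Guillotin-Plantard, P\`ene and Watbled~\cite{GPW} introduced this three-dimensional relative of the Matheron--de Marsily model~\cite{MdM}. They call $Z$, $X$ and $Y$ the PA, the PAPA and the PAPAPA.

We write $\mathcal D$ for the Skorohod space $D([0,\infty),\R)$ and $\Rightarrow$ for convergence in distribution. The local time $L^{R}(t,\cdot)$ of a process $R$ is the density of its occupation measure on $[0,t]$. It enters only through integrals in space, so the choice of version is immaterial.

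\medskip
\noindent{\bf The first two levels.}
By Donsker's theorem, $n^{-1/2}Z_{\fl{n\cdot}}$ converges to a standard Brownian motion $B$. Kesten and Spitzer~\cite{KS} and Borodin~\cite{Bor} showed that $n^{-3/4}X_{\fl{n\cdot}}$ converges to
\[
\Delta(t):=\int_\R L^B(t,x)\dd W^{(1)}(x)\,,
\]
where $W^{(1)}$ is a two-sided Brownian motion independent of $B$. Joint convergence of the two levels goes back to~\cite{GPLN}. These results on $X$ are recovered below.

\medskip
\noindent{\bf The third level.}
The main result of~\cite{GPW} is the following.

\begin{thm}\label{THM}
In $\mathcal D^3$,
\[
\left(n^{-3/4}X_{\fl{n\cdot}},\ n^{-5/8}Y_{\fl{n\cdot}},\ n^{-1/2}Z_{\fl{n\cdot}}\right)\Rightarrow(\Delta,\Gamma,B)\,,
\]
where $\Gamma(t):=\int_\R L^\Delta(t,x)\dd W^{(2)}(x)$ and $W^{(2)}$ is a two-sided Brownian motion independent of $(B,W^{(1)})$.
\end{thm}

We prove it in the general form of~\cite[Theorem 4.1]{GPW}, which allows other step distributions and a second scenery attracted to a stable law (Theorem~\ref{THMgen}). There the steps are assumed to have moments of all orders; here a finite variance is enough.

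\medskip
\noindent{\bf Earlier work.}
The difficulty is to show that the rescaled local time of $X$ converges in norm. In~\cite{GPW}, the only earlier proof we know, this comes from a compactness criterion of Dombry and Guillotin-Plantard~\cite{DGP}. Checking that criterion takes the local limit theorem of Castell, Guillotin-Plantard, P\`ene and Schapira~\cite{CGPS11}, a two-time local limit theorem adapted from~\cite{CGPS14}, the continuity of the two-time densities of $\Delta$~\cite{CGPS14}, and a two-time upper bound of P\`ene~\cite{Pene}. We use none of these results. Three observations replace them and shorten the rest of the argument.
\begin{itemize}
\item[(I)] Rescaled local times converge weakly as soon as the paths converge. In a Hilbert space it then suffices that the norms converge. By stationarity, the expected squared norm involves only the \emph{one-time} probabilities $\PP(X_k=0)$.
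\item[(II)] These probabilities are controlled by $\E[e^{i\theta X_n}]$. Reversing the order of $m$ consecutive steps of $Z$ preserves its law and does not move the rest of the path. When $m$ is of order $|\theta|^{-4/3}$, it changes $\theta X_n$ by an amount of order one. Distant blocks do so independently, which gives one bound for all frequencies.
\item[(III)] A tail bound read off the characteristic function gives tightness for every stable index, without truncating the scenery.
\end{itemize}

Several ingredients are borrowed. Treating the local time first and the scenery afterwards is the scheme of~\cite{KS,DGP}, and applying one general statement twice is the plan of~\cite{GPW}. Obtaining a local time from Plancherel's theorem is Berman's method~\cite{Ber}, also used in~\cite[Section 5]{GPW}. Second moment arguments for convergence to local times are classical; see for instance~\cite{Jeg}. The idea of handling a lattice scenery by local surgery on the walk comes from~\cite{CGPS11}, where it treats the last of four frequency ranges, with the help of H\"older estimates on the local time of $Z$. Letting the length of the modified blocks depend on $\theta$ is what removes the ranges and these estimates. Averaging over two-valued choices to get a product of cosines is a familiar device from the Littlewood--Offord problem.

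\medskip
\noindent{\bf Outline of the article.}
Section~\ref{sec:joint} carries out (I) and (III) for a general process with stationary increments. Section~\ref{sec:char} proves (II). Section~\ref{sec:papapa} deduces the theorem. Only textbook results are quoted. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{A joint convergence result from a one-time estimate}\label{sec:joint}

Let $\alpha\in(0,1)$, and let $(S_n)_{n\ge0}$ be a $\Z$-valued process with stationary increments and $S_0=0$. Set $S^{(n)}:=n^{-\alpha}S_{\fl{n\cdot}}$. Let $A_n$ be random elements of a Polish space $\mathcal E$; they will carry the previous level of the iteration. We make two assumptions.
\begin{itemize}
\item[(a)] $(A_n,S^{(n)})\Rightarrow(A,R)$ in $\mathcal E\times\mathcal D$, and $R$ has continuous paths.
\item[(b)] There are coprime integers $a$ and $d\ge1$ with $S_1\in a+d\Z$ almost surely, and an integrable function $G$ on $\R$, such that
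\[
\left|\E\big[e^{iuS_n/n^\alpha}\big]\right|\le G(u)\qquad\text{for all }n\ge1\text{ and }|u|\le\pi n^\alpha/d\,.
\]
\end{itemize}
Put $N_n(x):=\#\{0\le k<n: S_k=x\}$ and
\[
V_n:=\sum_{x\in\Z}N_n(x)^2,\qquad L_n(t,x):=n^{\alpha-1}N_{\fl{nt}}(\fl{n^\alpha x})\,.
\]
Note that $L_n$ is a function of the path $S^{(n)}$. By Skorohod's representation theorem~\cite[Theorem 6.7]{Bil}, copies of the pairs in (a) can be realized on one probability space $\Omega$ so that they converge almost surely. The convergence $S^{(n)}\to R$ is then locally uniform, because $R$ is continuous.

\begin{prop}\label{prop:local}
Assume {\rm(a)} and {\rm(b)}. Then
\begin{equation}\label{bounds}
\sup_{x\in\Z}\PP(S_n=x)\le Cn^{-\alpha}\qquad\text{and}\qquad\E[V_n]\le Cn^{2-\alpha}\,.
\end{equation}
For every $t\ge0$, the local time $L^R(t,\cdot)$ exists almost surely, and $L_n(t,\cdot)\to L^R(t,\cdot)$ in $L^2(\Omega\times\R)$.
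\end{prop}

\begin{proof}
By (a) and (b), $|\E[e^{iuR(1)}]|\le G(u)$ for all $u$. So we may define
\[
\rho:=\frac1{2\pi}\int_\R\E\big[e^{iuR(1)}\big]\dd u,\qquad
J(t):=\iint_{[0,t]^2}\frac{\mathrm ds\dd s'}{|s-s'|^{\alpha}}=\frac{2\,t^{2-\alpha}}{(1-\alpha)(2-\alpha)}\,.
\]

\emph{The norm of $L_n$.} By stationarity, $S_n\in na+d\Z$. For $x$ in this class, Fourier inversion gives
\[
n^\alpha\,\PP(S_n=x)=\frac d{2\pi}\int_{|u|\le\pi n^\alpha/d}e^{-iux/n^\alpha}\,\E\big[e^{iuS_n/n^\alpha}\big]\dd u\,.
\]
This proves the first bound in~\eqref{bounds}. Since $a$ and $d$ are coprime, $0\in na+d\Z$ exactly when $d$ divides $n$. Along these $n$, dominated convergence gives $n^\alpha\PP(S_n=0)\to d\rho$; for the other $n$ the probability is zero. Therefore
\[
\E[V_n]=n+2\sum_{k=1}^{n-1}(n-k)\,\PP(S_k=0)=\big(\rho J(1)+o(1)\big)\,n^{2-\alpha}\,.
\]
This proves the second bound in~\eqref{bounds}, and shows that
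\begin{equation}\label{norm1}
\E\|L_n(t,\cdot)\|_2^2=n^{\alpha-2}\,\E[V_{\fl{nt}}]\longrightarrow\rho J(t)\,.
\end{equation}

\emph{The norm of $L^R$.} For $s>s'$, stationarity and (a) show that $R(s)-R(s')$ has the law of $(s-s')^\alpha R(1)$. By Fubini's theorem, which applies because $G$ is integrable and $J(t)<\infty$,
\[
\frac1{2\pi}\,\E\int_\R\Big|\int_0^te^{iuR(s)}\dd s\Big|^2\dd u
=\iint_{[0,t]^2}\frac1{2\pi}\int_\R\E\big[e^{iu(R(s)-R(s'))}\big]\dd u\dd s\dd s'=\rho J(t)\,.
\]
So the Fourier transform of the occupation measure is almost surely square integrable. By Plancherel's theorem this measure has a density $L^R(t,\cdot)$, and
\begin{equation}\label{norm2}
\E\|L^R(t,\cdot)\|_2^2=\rho J(t)\,.
\end{equation}

\emph{Weak convergence.} Let $g$ be continuous with compact support. Almost surely,
\[
\int_\R g(x)L_n(t,x)\dd x=\int_0^{\fl{nt}/n}\!\!\int_0^1g\big(S^{(n)}(s)+vn^{-\alpha}\big)\dd v\dd s
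\longrightarrow\int_0^tg(R(s))\dd s\,.
\]
The limit equals $\int g(x)L^R(t,x)\dd x$, and all terms are bounded by $t\|g\|_\infty$. The functions $\mathbf 1_F(\omega)g(x)$, with $F$ an event, span a dense subspace of $L^2(\Omega\times\R)$, and $L_n(t,\cdot)$ is bounded in that space by~\eqref{norm1}. Hence $L_n(t,\cdot)\to L^R(t,\cdot)$ weakly. The norms converge by~\eqref{norm1} and~\eqref{norm2}, so the convergence is strong.
\end{proof}

We now add a scenery. Fix $\beta\in(1,2]$, $\sigma>0$ and $\nu\in[-1,1]$, and set
\begin{equation}\label{psi}
\psi(u):=\sigma^\beta|u|^\beta\left(1-i\nu\tan(\pi\beta/2)\operatorname{sgn}u\right).
\end{equation}
An i.i.d.\ sequence $(\zeta_x)_{x\in\Z}$ is \emph{normally attracted to $e^{-\psi}$} if $n^{-1/\beta}(\zeta_1+\dots+\zeta_n)$ converges in distribution to the stable law with characteristic function $e^{-\psi}$. The characteristic function $\varphi_\zeta$ of $\zeta_0$ then satisfies $1-\varphi_\zeta(u)\sim\psi(u)$ as $u\to0$ (see~\cite[Section 2.6]{IL}). In particular,
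\begin{equation}\label{attraction}
\varphi_\zeta(u)-e^{-\psi(u)}=o(|u|^\beta)\ \text{ as }u\to0,\qquad|1-\varphi_\zeta(u)|\le C|u|^\beta\ \text{ for all }u\,.
\end{equation}
Let $U$ be the two-sided L\'evy process with exponent $\psi$. Its integrals are linear in $f\in L^\beta(\R)$ and satisfy (see~\cite[Chapter 3]{ST})
\begin{equation}\label{stableint}
\E\exp\Big(i\int_\R f\dd U\Big)=\exp\Big(-\int_\R\psi(f(x))\dd x\Big)\,.
\end{equation}

\begin{cor}\label{cor:scenery}
Assume {\rm(a)} and {\rm(b)}. Let $(\zeta_x)_{x\in\Z}$ be normally attracted to $e^{-\psi}$ and independent of $S$ and the $A_n$. Set $\Sigma_n:=\sum_{k=0}^{n-1}\zeta_{S_k}$ and $\delta:=1-\alpha+\alpha/\beta$. Then $\Sigma$ has stationary increments and
\[
\big(A_n,\ S^{(n)},\ n^{-\delta}\Sigma_{\fl{n\cdot}}\big)\Rightarrow(A,R,\Lambda)\qquad\text{in }\mathcal E\times\mathcal D^2\,.
\]
Here $\Lambda$ is a continuous version of $t\mapsto\int_\R L^R(t,x)\dd U(x)$, with $U$ independent of $(A,R)$.
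\end{cor}

\begin{proof}
For each $k$, the shifted scenery $(\zeta_{S_k+x})_x$ has the law of $\zeta$ and is independent of $S$. Hence $\Sigma$ has stationary increments. We will twice use H\"older's inequality, on $\Z$ and on $\R$, in the form
\begin{equation}\label{holder}
\|h\|_\beta^\beta\le\|h\|_1^{2-\beta}\,\|h\|_2^{2(\beta-1)}\,.
\end{equation}

\emph{Tightness.} Condition on $S$ in $\Sigma_n=\sum_xN_n(x)\zeta_x$. Then \eqref{attraction}, \eqref{holder}, Jensen's inequality and~\eqref{bounds} give
\[
\big|1-\E[e^{iu\Sigma_n}]\big|\le C|u|^\beta\,\E\sum_xN_n(x)^\beta\le C|u|^\beta n^{2-\beta}\,\E[V_n]^{\beta-1}\le C|u|^\beta n^{\beta\delta}\,.
\]
By the usual tail inequality for characteristic functions, for all $\lambda>0$,
\[
\PP(|\Sigma_n|\ge\lambda)\le\frac\lambda2\int_{-2/\lambda}^{2/\lambda}\big(1-\E[e^{iu\Sigma_n}]\big)\dd u\le C\,(n^\delta/\lambda)^\beta\,.
\]
We have $\delta<1$ and $\beta\delta=1+(\beta-1)(1-\alpha)>1$. Choose $\gamma\in(1/\delta,\beta)$; then $\E|\Sigma_n|^\gamma\le Cn^{\gamma\delta}$. By stationarity and Minkowski's inequality, the polygonal line $\Lambda_n$ through the points $(k/n,n^{-\delta}\Sigma_k)$ satisfies
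\[
\E|\Lambda_n(t)-\Lambda_n(s)|^\gamma\le C|t-s|^{\gamma\delta}\qquad\text{for all }n,s,t\,.
\]
Since $\gamma\delta>1$ and $\Lambda_n(0)=0$, Kolmogorov's criterion~\cite[Theorem XIII.1.8]{RY} shows that $(\Lambda_n)$ is tight in $C([0,\infty))$. Thus $n^{-\delta}\Sigma_{\fl{nt}}=\Lambda_n(\fl{nt}/n)$ is tight in $\mathcal D$, with continuous limit points.

\emph{Identification of the limit.} Fix finitely many times $t_j\ge0$ and reals $u_j$, and put
\[
f_n:=\sum_ju_jL_n(t_j,\cdot),\qquad f:=\sum_ju_jL^R(t_j,\cdot),\qquad w_{n,x}:=n^{-\alpha/\beta}f_n(x/n^\alpha)\,.
\]
Then $\sum_ju_jn^{-\delta}\Sigma_{\fl{nt_j}}=\sum_xw_{n,x}\zeta_x$. So for $H$ bounded and continuous on $\mathcal E\times\mathcal D$,
\begin{equation}\label{fdd}
\E\Big[H(A_n,S^{(n)})\,e^{i\sum_ju_jn^{-\delta}\Sigma_{\fl{nt_j}}}\Big]=\E\Big[H(A_n,S^{(n)})\prod_{x\in\Z}\varphi_\zeta(w_{n,x})\Big]\,.
\end{equation}
The right-hand side depends only on the law of $(A_n,S^{(n)})$, so we may compute it on $\Omega$. There $\|f_n-f\|_1$ is bounded by a constant. By Proposition~\ref{prop:local} and~\eqref{holder}, $f_n\to f$ in $L^\beta(\R)$ in probability.

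Consider a subsequence along which this convergence is almost sure. The number $|w_{n,x}|^\beta$ is the integral of $|f_n|^\beta$ over $[x/n^\alpha,(x+1)/n^\alpha)$, so $\max_x|w_{n,x}|\to0$. All the factors below have modulus at most one, and~\eqref{attraction} yields
\[
\Big|\prod_x\varphi_\zeta(w_{n,x})-\prod_xe^{-\psi(w_{n,x})}\Big|\le o(1)\sum_x|w_{n,x}|^\beta=o(1)\,\|f_n\|_\beta^\beta\longrightarrow0\,.
\]
Moreover $\sum_x\psi(w_{n,x})=\int\psi(f_n)\to\int\psi(f)$, because $\psi(u)=\psi(1)u_+^\beta+\psi(-1)u_-^\beta$. It follows that the product in~\eqref{fdd} tends to $\exp(-\int\psi(f))$ in probability along the full sequence. By bounded convergence and~\eqref{stableint}, the quantity~\eqref{fdd} tends to
\[
\E\Big[H(A,R)\,e^{-\int\psi(f)}\Big]=\E\Big[H(A,R)\,e^{i\sum_ju_j\int L^R(t_j,x)\dd U(x)}\Big]\,.
\]
This determines the law of every limit point of the triple.
\end{proof}

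\section{The characteristic function of the PAPA}\label{sec:char}

In this section $(\eta_k)_{k\ge1}$ and $(\xi_z)_{z\in\Z}$ are independent i.i.d.\ sequences. Both $\eta_1$ and $\xi_0$ are integer valued, centered and square integrable, and the support of each generates $\Z$. We set $Z_n:=\eta_1+\dots+\eta_n$ and $X_n:=\sum_{k=0}^{n-1}\xi_{Z_k}$.

Let $d$ be the greatest common divisor of the differences of points in the support of $\xi_0$, and let $a$ be a point of that support. Then $\xi_0\in a+d\Z$, and $a$ and $d$ are coprime. The characteristic function $\varphi_\xi$ of $\xi_0$ satisfies $|\varphi_\xi(u)|<1$ for $0<|u|\le\pi/d$. Together with Taylor's formula at $0$, this gives
\begin{equation}\label{gauss}
|\varphi_\xi(u)|\le e^{-cu^2}\qquad\text{for }|u|\le\pi/d\,.
\end{equation}
The same holds for $\eta_1$, with its own $a$ and $d$. Hence $Z$ satisfies (b) with $\alpha=1/2$ and $G(u)=e^{-cu^2}$, and it satisfies (a), with $A_n$ constant, by Donsker's theorem. Writing $V_n$ for the self-intersection local time of $Z$, we get from~\eqref{bounds}
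\begin{equation}\label{walk}
\sup_{z\in\Z}\PP(Z_n=z)\le C_0\,n^{-1/2},\qquad\E[V_n]\le C_0\,n^{3/2}\,.
\end{equation}

\begin{prop}\label{prop:char}
There are constants $c,C>0$ such that, for all $n\ge1$ and $|\theta|\le\pi/d$,
\[
\left|\E\big[e^{i\theta X_n}\big]\right|\le C\exp\left(-c\,|n^{3/4}\theta|^{4/9}\right).
\]
In particular, $X$ satisfies {\rm(b)} with $\alpha=3/4$.
\end{prop}

We first look at a single block. Reversing the order of $\eta_1,\dots,\eta_m$ replaces $Z_k$ by $Z_m-Z_{m-k}$ for $0<k<m$, and leaves all other positions unchanged. For $n\ge m$, it therefore subtracts $\sum_zh_m(z)\xi_z$ from $X_n$, where
\[
h_m(z):=\#\{0<k<m:Z_k=z\}-\#\{0<k<m:Z_m-Z_k=z\}\,.
\]

\begin{lem}\label{lem:block}
There are $p,q\in(0,1)$ and $K\ge1$ with the following property. For each $\theta$ with $0<|\theta|\le\pi/d$, there is an integer $m$ with $2\le m\le K|\theta|^{-4/3}$ such that, with probability at least $p$,
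\begin{equation}\label{good}
h_m\text{ vanishes outside }[-K\sqrt m,K\sqrt m]\quad\text{and}\quad\prod_{z\in\Z}|\varphi_\xi(\theta h_m(z))|\le1-q\,.
\end{equation}
\end{lem}

\begin{proof}
Let $F_m$ be the event
\[
\max_{k\le3m/4}|Z_k|<\sqrt m,\qquad\max_{k\le m}|Z_k|<3\sqrt m,\qquad Z_m>2\sqrt m\,.
\]
The corresponding set of continuous paths is open and has positive Wiener measure. By Donsker's theorem, there are $p_0>0$ and $m_0\ge6$ such that $\PP(F_m)\ge2p_0$ for $m\ge m_0$.

On $F_m$, the function $h_m$ vanishes outside $[-6\sqrt m,6\sqrt m]$. Also, for $k\le3m/4$, the point $Z_k$ lies in $I:=\Z\cap(-\sqrt m,\sqrt m)$ while $Z_m-Z_k$ does not. Hence
\[
\sum_{z\in I}h_m(z)\ge\fl{3m/4}-\big(m-1-\fl{3m/4}\big)\ge m/3\,.
\]
Since $\#I\le3\sqrt m$, the Cauchy--Schwarz inequality gives $Q_m:=\sum_zh_m(z)^2\ge m^{3/2}/27$ on $F_m$. On the other hand, $Q_m\le2V_m$ always. Put $b:=2C_0/p_0$. By~\eqref{walk} and Markov's inequality, for $m\ge m_0$ the event $F_m\cap\{Q_m\le b\,m^{3/2}\}$ has probability at least $p_0$.

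Take $m:=\fl{(b\,d^2\theta^2)^{-2/3}}$, and fix $\theta_0>0$ such that $m\ge m_0$ whenever $0<|\theta|\le\theta_0$. For such $\theta$, on the event just described,
\[
c_1\le\theta^2Q_m\le d^{-2}\,,
\]
where $c_1>0$ does not depend on $\theta$. The upper bound gives $|\theta h_m(z)|\le\pi/d$ for every $z$. So by~\eqref{gauss} the product in~\eqref{good} is at most $e^{-c\theta^2Q_m}\le e^{-cc_1}$.

For $\theta_0<|\theta|\le\pi/d$, take $m=2$ and fix two distinct points $v,w$ in the support of $\eta_1$. On the event $\{\eta_1=v,\ \eta_2=w\}$ we have $h_2=\mathbf 1_{\{v\}}-\mathbf 1_{\{w\}}$, and the product equals $|\varphi_\xi(\theta)|^2\le e^{-2c\theta_0^2}$. Taking $p,q$ small enough and $K$ large enough covers both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
Assume $\theta\ne0$, and let $m$ be given by Lemma~\ref{lem:block}. Fix an integer $M\ge(10KC_0)^2$, and put
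\[
r:=\left\lfloor\Big(\frac n{(M+1)m}\Big)^{1/3}\right\rfloor,\qquad\ell:=Mr^2m\,.
\]
We will show that
\begin{equation}\label{goal}
\left|\E\big[e^{i\theta X_n}\big]\right|\le(1-pq/8)^r\,.
\end{equation}
Since $m\le K|\theta|^{-4/3}$, we have $r\ge c\,|n^{3/4}\theta|^{4/9}-1$, so~\eqref{goal} proves the proposition. We may assume $r\ge1$.

As $r(\ell+m)\le n$, the first $n$ steps contain $r$ blocks of $m$ steps, each preceded by a gap of $\ell$ steps. Block $j$ consists of $\eta_{T_j+1},\dots,\eta_{T_j+m}$, where $T_j:=j(\ell+m)-m$. Let $h^{(j)}$ be the function $h_m$ computed from these steps, and put
\[
D_j:=\sum_{z\in\Z}h^{(j)}(z)\,\xi_{Z_{T_j}+z}\,.
\]

\emph{Reversing the blocks.} For a fixed set $\mathcal J\subset\{1,\dots,r\}$, reversing the blocks with index in $\mathcal J$ preserves the law of $(\eta,\xi)$ and turns $X_n$ into $X_n-\sum_{j\in\mathcal J}D_j$. Averaging over the $2^r$ sets $\mathcal J$ gives
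\begin{equation}\label{cosines}
\left|\E\big[e^{i\theta X_n}\big]\right|=\bigg|\E\Big[e^{i\theta X_n}\prod_{j=1}^r\frac{1+e^{-i\theta D_j}}2\Big]\bigg|\le\E\prod_{j=1}^r|\cos(\theta D_j/2)|\,.
\end{equation}

\emph{Averaging over the scenery.} Call block $j$ \emph{useful} if $h^{(j)}$ satisfies~\eqref{good} and $|Z_{T_j}-Z_{T_i}|>2K\sqrt m$ for all $i<j$. This property depends only on $Z$. Given $Z$, the variables $D_j$ of the useful blocks involve disjoint parts of the scenery, so they are independent. Since $|\cos y|\le\frac34+\frac14\cos2y$, each of them satisfies
\[
\E\big[\,|\cos(\theta D_j/2)|\ \big|\ Z\big]\le\frac34+\frac14\prod_{z\in\Z}|\varphi_\xi(\theta h^{(j)}(z))|\le1-\frac q4\,.
\]
Bounding the other factors by $1$, we see that~\eqref{cosines} is at most $\E[(1-q/4)^{\kappa}]$, where $\kappa$ is the number of useful blocks.

\emph{Averaging over the walk.} Condition on the steps that precede the $j$-th gap. They determine the points $Z_{T_i}$ for $i<j$, and which of the earlier blocks are useful. At most $5Kr\sqrt m$ integers lie within distance $2K\sqrt m$ of these points. By~\eqref{walk}, applied to the $\ell$ steps of the gap, $Z_{T_j}$ is one of them with conditional probability at most
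\[
5Kr\sqrt m\cdot\frac{C_0}{\sqrt\ell}=\frac{5KC_0}{\sqrt M}\le\frac12\,.
\]
The steps of block $j$ are independent of all earlier steps, and $h^{(j)}$ satisfies~\eqref{good} with probability at least $p$. So block $j$ is useful with conditional probability at least $p/2$. Conditioning successively for $j=r,\dots,1$ gives $\E[(1-q/4)^\kappa]\le(1-pq/8)^r$, which is~\eqref{goal}.
\end{proof}

\section{Joint convergence of the PA, the PAPA and the PAPAPA}\label{sec:papapa}

Define $Z$, $X$ and $Y$ by~\eqref{model}, now from three independent i.i.d.\ sequences such that
\begin{itemize}
\item $\eta_1$ and $\xi^{(1)}_0$ are integer valued and centered, with finite nonzero variances;
\item $(\xi^{(2)}_x)_{x\in\Z}$ is normally attracted to $e^{-\psi}$, with $\psi$ as in~\eqref{psi} and $\beta\in(1,2]$.
\end{itemize}
Let $d_0$ and $d_1$ be the greatest common divisors of the supports of $\eta_1$ and $\xi_0^{(1)}$. Let $B$, $W^{(1)}$ and $U$ be independent, where $B$ is a Brownian motion with variance $\operatorname{Var}(\eta_1/d_0)$, $W^{(1)}$ is a two-sided Brownian motion with variance $\operatorname{Var}(\xi^{(1)}_0/d_1)$, and $U$ is the two-sided L\'evy process with exponent $\psi$.

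\begin{thm}\label{THMgen}
The processes
\[
\Delta(t):=\int_\R L^B(t,x)\dd W^{(1)}(x),\qquad\Gamma(t):=\int_\R L^\Delta(t,x)\dd U(x)
\]
are well defined and have continuous versions. In $\mathcal D^3$,
\[
\left(n^{-3/4}X_{\fl{n\cdot}},\ n^{-\frac{\beta+3}{4\beta}}\,Y_{\fl{n\cdot}},\ n^{-1/2}Z_{\fl{n\cdot}}\right)\Rightarrow(d_1\Delta,\ \Gamma,\ d_0B)\,.
\]
\end{thm}

\begin{proof}
Replace the three sequences by $(\eta_k/d_0)_k$, $(\xi^{(1)}_{d_0z}/d_1)_z$ and $(\xi^{(2)}_{d_1x})_x$. This turns $(X,Y,Z)$ into $(X/d_1,Y,Z/d_0)$. So we may assume $d_0=d_1=1$, which is the setting of Section~\ref{sec:char} with $\xi=\xi^{(1)}$.

We saw there that $Z$ satisfies (a) and (b) with $\alpha=1/2$. By the central limit theorem, Corollary~\ref{cor:scenery} applies to the scenery $\xi^{(1)}$, with stable index $2$ and $\delta=3/4$. It shows that $X$ has stationary increments, that $\Delta$ has a continuous version, and that
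\[
\left(n^{-1/2}Z_{\fl{n\cdot}},\ n^{-3/4}X_{\fl{n\cdot}}\right)\Rightarrow(B,\Delta)\,.
\]
This is assumption (a) for $S=X$, with $\alpha=3/4$ and $A_n=n^{-1/2}Z_{\fl{n\cdot}}$. Assumption (b) is Proposition~\ref{prop:char}. Hence $L^\Delta$ exists by Proposition~\ref{prop:local}, and Corollary~\ref{cor:scenery} applies to the scenery $\xi^{(2)}$, with
\[
\delta=1-\frac34+\frac3{4\beta}=\frac{\beta+3}{4\beta}\,.
\]
Its conclusion is the stated convergence.
\end{proof}

Theorem~\ref{THM} is the case of uniform signs, where $d_0=d_1=1$, $\beta=2$ and $\psi(u)=u^2/2$.

\begin{rem}
A limit theorem for every further iterate is conjectured in~\cite[Section 5]{GPW}. By Corollary~\ref{cor:scenery} and induction, the conjectured joint convergence would follow from the one-time bound {\rm(b)} at each level. Our proof of that bound uses the exchangeability of the steps of $Z$, and we make no claim about it for $Y$ or the higher iterates.
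\end{rem}

\end{document}
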